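\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}

\begin{document}

\title{A short existence proof for the Muskat problem with $C^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Nguyen and Xu showed that the Muskat equation has a local solution for all data in $L^2(\R^d)$ that are close, in the Lipschitz seminorm, to a smooth function. We derive this theorem from two elementary pointwise inequalities.
\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem \cite{Mus} concerns two incompressible fluids that fill a porous medium, do not mix, and move under gravity according to Darcy's law. Suppose that their viscosities agree, that the denser fluid lies below, and that the interface is the graph of a function $f(t,\cdot)$ on $\R^d$. C\'ordoba and Gancedo \cite{CG} reduced the system to one equation for $f$. In suitable units it is
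\begin{equation}\label{muskat}
\partial_t f(t,x)=\mathrm{P.V.}\int_{\R^d}\frac{\alpha\cdot\nabla_x\Delta_\alpha f(t,x)}{\langle\Delta_\alpha f(t,x)\rangle^{d+1}}\,\frac{d\alpha}{|\alpha|^d},
\end{equation}
where $\delta_\alpha g(x)=g(x)-g(x-\alpha)$, $\Delta_\alpha g=\delta_\alpha g/|\alpha|$ and $\langle z\rangle=(1+z^2)^{1/2}$. The scaling $f\mapsto \ell^{-1}f(\ell t,\ell x)$ preserves both solutions and slopes, so the Lipschitz seminorm is critical.

Local solutions were constructed for smooth data in \cite{CG}, and in all subcritical spaces $H^s(\R^d)$ in \cite{NP,MP}. For $d=1$, Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV} proved that the curvature stays bounded while the slope stays bounded and uniformly continuous. Under explicit restrictions on the slope, global weak solutions were obtained in \cite{CCGS,CCGRS} and global classical solutions by Cameron \cite{Cam1,Cam2}. Large data in the critical class $\dot C^1$ were first treated by Chen, Nguyen and Xu \cite{CNX}. Their proof couples a maximum principle with an energy estimate in $H^{4d}$, which rests on interpolation in Triebel--Lizorkin spaces. Xu, Cameron, Chen, Hu and Nguyen \cite{XCCHN} later treated such data by the method of moduli of continuity \cite{KNV,Cam1,Cam2}. In that method one constructs a modulus adapted to the equation and compares the singular kernels at two different points. Related critical problems have been solved by Schauder estimates \cite{CHN}.

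We give a proof of the main theorem of \cite{CNX} that needs none of these tools. By a solution we mean a function that is continuous on $[0,T]\times\R^d$, is $C^1$ for $t>0$, and satisfies \eqref{muskat} at every point with $t>0$.

\begin{theorem}\label{main}
Given $c_0>0$, there is $\sigma=\sigma(c_0)\in(0,1]$ with the following property. Let $f_0\in L^2(\R^d)\cap\dot W^{1,\infty}(\R^d)$ satisfy $\|\nabla f_0\|_{L^\infty}\le c_0$ and
\begin{equation}\label{data}
f_0=f_{0,1}+f_{0,2},\qquad \|\nabla f_{0,1}\|_{L^\infty}\le\sigma,\qquad f_{0,2}\in H^{10d}.
\end{equation}
Then, for some $T=T(\|f_{0,2}\|_{H^{10d}},c_0)\in(0,1]$, equation \eqref{muskat} has a solution on $[0,T]$ with $f(0)=f_0$ such that, for $0<t\le T$,
\begin{gather*}
\|f(t)\|_{L^2}\le\|f_0\|_{L^2},\qquad \|\nabla f(t)\|_{L^\infty}\le c_0+2,\\
t\|\nabla^2f(t)\|_{L^\infty}\le1,\qquad t^{1/2}\|f(t)\|_{\dot C^{3/2}}\le(2c_0+4)^{1/2}.
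\end{gather*}
In addition $f=F_1+F_2$, where $\|F_1\|_{L^\infty([0,T];\dot W^{1,\infty})}\le5\sigma$ and $F_2\in L^\infty([0,T];H^{10d})$.
\end{theorem}

\begin{remark}
Since $T\le1$ and $5\le10d$, this contains \cite[Theorem 1.1]{CNX}. A curvature bound of order $1/t$ already appears in \cite{XCCHN}. There the smallness threshold is independent of the slope, a refinement that we do not recover. Uniqueness is a separate statement, for which see \cite[Section 5]{CNX}.
\end{remark}

Taking for $f_{0,2}$ a mollification of $f_0$ gives the case of $C^1$ data.

\begin{corollary}
Theorem \ref{main} applies to every $f_0\in L^2(\R^d)$ whose gradient is bounded and uniformly continuous.
\end{corollary}

The proof separates two tasks. Smoothing is proved at a single point: if the slope oscillates little at short distances, then $t|\nabla^2f|$ cannot reach $1$. Small oscillation is propagated by comparing $\nabla f(x)-\nabla f(y)$ with a fixed parabola in $x-y$. This comparison does not have to produce any smoothing. It therefore uses only the sign of the kernel, and the points $x$ and $y$ can be handled one at a time.

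Several ingredients are borrowed. The Hessian estimate adapts to every dimension the one-dimensional argument of \cite{CGSV}, which builds on the pointwise inequalities of \cite{CC,CV}. The sign of the kernel in the slope equation is used in \cite{CCGRS,Cam2,CNX}. The idea of closing the slope estimate with an error that is integrable in time comes from \cite{CNX}. Arguing at a first time of contact follows \cite{KNV}, and doubling the variables with a quadratic penalty is standard for viscosity solutions \cite{CIL}. The $L^2$ bound is due to \cite{CCGS,CCGRS}, and our computation of it is close to the one in \cite{CNX}. The viscous approximation is the one in \cite{Cam2}. None of these results is assumed below.

Set $A(z)=\langle z\rangle^{-d-1}$, $\hat\alpha=\alpha/|\alpha|$, $d\nu=|\alpha|^{-d}d\alpha$ and
\begin{equation}\label{E}
E_\alpha g=\hat\alpha\cdot\nabla g-\Delta_\alpha g=\int_0^1\hat\alpha\cdot\delta_{\tau\alpha}\nabla g\,d\tau .
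\end{equation}
We use \eqref{muskat} in the well-known form (see Lemma \ref{L2})
\[
\partial_tf=N(f),\qquad N(g)=\int A(\Delta_\alpha g)\,E_\alpha g\,d\nu .
\]
Integrals in $\alpha$ are limits, as $R\to\infty$, of integrals over $|\alpha|<R$. Since $\hat\alpha$ is odd,
\begin{equation}\label{split}
N(g)=\int_{|\alpha|\le1}E_\alpha g\,d\nu-\int_{|\alpha|>1}\Delta_\alpha g\,d\nu+\int\big(A(\Delta_\alpha g)-1\big)E_\alpha g\,d\nu,
\end{equation}
and these three integrals converge absolutely for $g\in W^{2,\infty}$.

The remainder of this section sets up the approximation and the notation. Section \ref{s:apriori} contains the $L^2$ bound and the inequality for the slope, and Section \ref{s:hessian} the inequality for the Hessian. Section \ref{s:proof} combines them to prove Theorem \ref{main}. The appendix solves the approximate equation.

\subsection{Regularization}
For $\mu\in(0,1]$ we consider
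\begin{equation}\label{visc}
\partial_tf=\mu\Delta f+N(f).
\end{equation}
This is a semilinear heat equation, and the following statement about it is routine. Fix $m=d+3$ and $s=m+\frac32$.

\begin{proposition}\label{local}
For $g\in H^s$, the integrals in \eqref{split} converge absolutely in $H^m$. For each initial value in $H^s$, equation \eqref{visc} has a solution
\[
f\in C([0,T_\mu);H^s)\cap C^1([0,T_\mu);H^{s-2}),
\]
where either $T_\mu=\infty$ or $\sup_{t<T_\mu}\|f(t)\|_{W^{2,\infty}}=\infty$.
\end{proposition}

By the Sobolev embedding, $\nabla^2f$ is $C^1$ in $t$ and $C^2$ in $x$, and $N(f)$ may be differentiated twice under the integral sign. Also, $\nabla f$ and $\nabla^2f$ tend to $0$ as $|x|\to\infty$, uniformly on compact time intervals.

\subsection{Notations}
Vectors and matrices carry the Euclidean norm, and $V:W=\sum V_{ij}W_{ij}$. The constant $C$ and the constants implicit in $\lesssim$ depend only on $d$. We put
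\[
K=c_0+2,\qquad\lambda=A(K),\qquad\sigma=\kappa\lambda,
\]
where $0<\kappa\le\frac1{5(d+1)}$ depends only on $d$ and is fixed in Lemma \ref{hessian}.

Until the end of Proposition \ref{boot}, $f$ denotes a solution given by Proposition \ref{local}. We write $a=A(\Delta_\alpha f)$ and $a'=A'(\Delta_\alpha f)$. Note that $|A'|\le(d+1)A$ and $|A''|\lesssim1$.

Call a time $t\in(0,T_\mu)$ \emph{admissible} if $t\le\sigma/(4K^2)$ and, for all $x$ and $\alpha$,
\begin{equation}\label{adm}
|\nabla f(t,x)|\le K,\qquad|\delta_\alpha\nabla f(t,x)|\le\sigma(4+|\alpha|^2),\qquad t|\nabla^2f(t,x)|\le1 .
\end{equation}
At such a time, \eqref{E} gives
\begin{equation}\label{omega}
\lambda\le a\le1,\qquad \max\{|\delta_\alpha\nabla f|,\,|E_\alpha f|\}\le\omega(\alpha):=\min\big\{|\alpha|/t,\ \sigma(4+|\alpha|^2),\ 2K\big\}.
\end{equation}
For $|\alpha|\le1$ we have $\omega\le\min\{|\alpha|/t,5\sigma\}\le(5\sigma|\alpha|/t)^{1/2}$. Hence
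\begin{gather}
\int_{|\alpha|\le1}\omega\,d\nu\lesssim t^{-1/2},\label{om1}\\
\int\frac{\omega^2\,d\alpha}{|\alpha|^{d+1}}\lesssim\int_0^\infty\min\Big\{\frac rt,5\sigma\Big\}^2\frac{dr}{r^2}+4K^2=\frac{10\sigma}t+4K^2\le\frac{11\sigma}t.\label{om2}
\end{gather}

\section{A priori estimates}\label{s:apriori}

\subsection{Estimate of the $L^2$ norm}

\begin{lemma}\label{L2}
For $g\in W^{2,\infty}$, the right side of \eqref{muskat} evaluated at $g$ equals $N(g)$. For $g\in H^s$ we have $\int gN(g)\,dx\le0$. In particular, $\|f(t)\|_{L^2}$ is nonincreasing.
\end{lemma}

\begin{proof}
Write $\alpha=r\theta$ with $\theta\in\Sp$, and let $q=\Delta_{r\theta}g(x)$. Differentiating $rq=g(x)-g(x-r\theta)$ in $r$ and in $x$ gives
\begin{equation}\label{polar}
\theta\cdot\nabla g(x)=q+r\partial_rq+r\theta\cdot\nabla_xq .
\end{equation}
Let $G(z)=\int_0^zA$ and $\Gamma(z)=\int_0^zG$. Then $G$ is odd, $|G(z)|\le|z|$ and $0\le\Gamma(z)\le zG(z)$. The integral in \eqref{muskat}, restricted to $|\alpha|<R$, is
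\[
N_R(g)=\int_{\Sp}\int_0^R\theta\cdot\nabla_xG(q)\,dr\,d\theta .
\]
By \eqref{polar}, $A(q)E_\alpha g/r=\theta\cdot\nabla_xG(q)+\partial_rG(q)$. As $r\to0$, $G(q)$ tends to $G(\theta\cdot\nabla g)$, which is odd in $\theta$. Therefore
\[
\int_{|\alpha|<R}A(q)E_\alpha g\,d\nu=N_R(g)+\int_{\Sp}G(\Delta_{R\theta}g)\,d\theta .
\]
Thus $N_R(g)\to N(g)$ pointwise, and also in $L^2$ when $g\in H^s$. Using \eqref{polar} again,
\[
G(q)\,\theta\cdot\nabla g\ge\partial_r\big(r\Gamma(q)\big)+r\theta\cdot\nabla_x\Gamma(q).
\]
For $g\in H^s$, an integration by parts in $x$ now yields
\begin{align*}
\int gN_R(g)\,dx&=-\int_{\Sp}\int_0^R\int G(q)\,\theta\cdot\nabla g\,dx\,dr\,d\theta\\
&\le-R\int_{\Sp}\int\Gamma(\Delta_{R\theta}g)\,dx\,d\theta\le0 .
\end{align*}
Let $R\to\infty$. The last assertion follows by testing \eqref{visc} against $f$.
\end{proof}

\subsection{Estimate of the Lipschitz norm}
The long-range part of $N$ contains the drift
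\[
b(t,x)=\int_{|\alpha|>1}a\,\hat\alpha\,d\nu=\int_{|\alpha|>1}(a-1)\,\hat\alpha\,d\nu .
\]
The drift may be large, but we need only its Lipschitz constant. At an admissible time,
\begin{equation}\label{drift}
|\nabla b|\le\int_{|\alpha|>1}|a'|\,|\Delta_\alpha\nabla f|\,d\nu\lesssim K .
\end{equation}

\begin{lemma}\label{slope}
Let $t$ be admissible, let $e$ be a unit vector, and put $u=\partial_ef(t,\cdot)$. Suppose that $x,p\in\R^d$ satisfy
\begin{equation}\label{touch}
u(x-\alpha)\le u(x)-p\cdot\alpha+\sigma|\alpha|^2\qquad\text{for all }\alpha .
\end{equation}
Then
\[
\partial_t\partial_ef(t,x)\le b(t,x)\cdot p+C\big(K^2+|p|\big)t^{-1/2}.
\]
\end{lemma}

\begin{proof}
The hypothesis implies $\nabla u(x)=p$, $\Delta u(x)\le2d\sigma$ and $E_\alpha u(x)\le\sigma|\alpha|$. Differentiating \eqref{visc} gives
\[
\partial_t\partial_ef=\mu\Delta u+\int I\,d\nu,\qquad I=aE_\alpha u+a'E_\alpha f\,\Delta_\alpha u .
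\]
Put $k=a-a'E_\alpha f$. At the point $x$ we have $E_\alpha u+\Delta_\alpha u=\hat\alpha\cdot p$, so $I$ can be written in two ways:
\[
I=kE_\alpha u+a'E_\alpha f\;\hat\alpha\cdot p=a\,\hat\alpha\cdot p-k\Delta_\alpha u .
\]
For $|\alpha|\le1$ we use the first. Here $|a'E_\alpha f|\le5(d+1)\sigma a\le a$, so $0\le k\le2$ and $I\le2\sigma|\alpha|+C\omega|p|$. For $|\alpha|>1$ we use the second, together with $|k\Delta_\alpha u|\lesssim K^2/|\alpha|$. Integrating in $\alpha$, and using \eqref{om1} and $t\le1$, we obtain the claim.
\end{proof}

\section{Improving the regularity}\label{s:hessian}

\begin{lemma}\label{hessian}
The following holds if $\kappa=\kappa(d)$ is small enough. Let $t$ be admissible, let $W=\nabla^2f$, and suppose that $t|W(t,x)|=1$. Then $\partial_t(t^2|W|^2)<0$ at $(t,x)$.
\end{lemma}

\begin{proof}
All quantities are evaluated at $(t,x)$. Put
\[
M=|W|=\frac1t,\qquad\|h\|_*^2=\int\frac{|h(\alpha)|^2}{|\alpha|^{d+1}}\,d\alpha,\qquad D=\|\delta_\alpha W\|_*^2<\infty .
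\]
By \eqref{E}, $|E_\alpha\nabla f|\le\int_0^1|\delta_{\tau\alpha}W|\,d\tau$, and a change of variables gives $\|\delta_{\tau\alpha}W\|_*^2=\tau D$. With \eqref{om2}, we get
\begin{equation}\label{hardy}
\|E_\alpha\nabla f\|_*^2\le D,\qquad\|\omega\|_*^2\lesssim\sigma M .
\end{equation}
Differentiating \eqref{visc} twice, we find
\begin{gather*}
\partial_tW=\mu\Delta W+\int aE_\alpha W\,d\nu+\mathcal R,\\
\mathcal R_{ij}=\int\big(\partial_ia\,E_\alpha\partial_jf+\partial_ja\,E_\alpha\partial_if+\partial_{ij}a\,E_\alpha f\big)\,d\nu .
\end{gather*}

\emph{The main terms.} Since $x$ maximizes $|W|$, we have $W:\Delta W\le0$, $W:\partial_jW=0$ for every $j$, and
\[
2\,W:\delta_\alpha W=|W(x)|^2-|W(x-\alpha)|^2+|\delta_\alpha W|^2\ge|\delta_\alpha W|^2 .
\]
Hence $W:E_\alpha W\le-|\delta_\alpha W|^2/(2|\alpha|)$. As $a\ge\lambda$, it follows that
\begin{equation}\label{mainterm}
W:\partial_tW\le-\frac\lambda2D+M|\mathcal R| .
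\end{equation}

\emph{The remainder.} We have $|\Delta_\alpha\nabla f|\le\omega/|\alpha|\le M$. By the chain rule,
\[
|\nabla a|\lesssim\frac{\omega}{|\alpha|},\qquad|\nabla^2a|\lesssim\frac{|\delta_\alpha W|+M\omega}{|\alpha|}.
\]
From \eqref{omega}, \eqref{hardy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{remainder}
|\mathcal R|\lesssim\int\omega\,\big(|E_\alpha\nabla f|+|\delta_\alpha W|+M\omega\big)\frac{d\alpha}{|\alpha|^{d+1}}\lesssim(\sigma MD)^{1/2}+\sigma M^2 .
\end{equation}

\emph{A lower bound for $D$.} Square the identity $W\hat\alpha=E_\alpha\nabla f+\Delta_\alpha\nabla f$ and integrate it against $|\alpha|^{-d-1}d\alpha$ over $|\alpha|>\rho$. The mean of $|W\theta|^2$ over $\Sp$ is $M^2/d$, so \eqref{hardy} gives
\[
\frac{M^2}\rho\le C\Big(D+\frac{\sigma M}{\rho^2}\Big)\qquad\text{for every }\rho>0 .
\]
The choice $\rho=2C\sigma/M$ yields $D\gtrsim M^3/\sigma$.

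Inserting \eqref{remainder} into \eqref{mainterm}, and using Young's inequality and $\sigma=\kappa\lambda\le\kappa$, we conclude that
\[
W:\partial_tW\le-\frac\lambda4D+\frac{C\sigma}\lambda M^3\le\Big(-\frac1{C\kappa}+C\kappa\Big)M^3 .
\]
Fix $\kappa$ so small that the right side is at most $-2M^3$. Then $\partial_t(t^2|W|^2)\le2/t-4/t<0$.
\end{proof}

\section{Completing the proof of Theorem \ref{main}}\label{s:proof}

\begin{proposition}\label{boot}
There is $T_0=T_0(c_0)\in(0,1]$, independent of $\mu$, with the following property. If
\begin{equation}\label{init}
\|\nabla f(0)\|_{L^\infty}\le c_0,\qquad\|\delta_\alpha\nabla f(0)\|_{L^\infty}\le\sigma(2+|\alpha|)\quad\text{for all }\alpha,
\end{equation}
then $T_\mu>T_0$ and every $t\in(0,T_0]$ is admissible.
\end{proposition}

\begin{proof}
Let $B\ge2K$ be a constant, chosen below in terms of $d$ and $K$. Put $T_0=(\sigma/B)^2$, so that $T_0\le\sigma/(4K^2)$. Consider the following inequalities, for all $x,y\in\R^d$ and $e\in\Sp$:
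\begin{align}
\partial_ef(t,x)&<c_0+1+B\sqrt t,\label{a}\\
\partial_ef(t,x)-\partial_ef(t,y)&<\sigma(3+|x-y|^2)+B\sqrt t,\label{b}\\
t^2|\nabla^2f(t,x)|^2&<1.\label{c}
\end{align}
They hold at $t=0$, because $2+r<3+r^2$. Since $B\sqrt{T_0}=\sigma$, their non-strict versions at a time $t\in(0,T_0]$ imply that $t$ is admissible.

Suppose that one of them fails in an interval $[0,T_1]$ with $T_1\le T_0$ and $T_1<T_\mu$. On this interval $\nabla f$ and $\nabla^2f$ decay uniformly at infinity, so each inequality can fail only on a compact set. (A failure of \eqref{b} bounds $|x-y|$ and forces $|\nabla f|\ge\sigma$ at $x$ or at $y$.) Hence there is a first time $t>0$ of failure. At this time all three hold non-strictly, so $t$ is admissible. One of them is an equality at some point, and there the time derivative of its left side is at least that of its right side. We rule out the three cases, writing $u=\partial_ef(t,\cdot)$.

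Equality in \eqref{c} is excluded by Lemma \ref{hessian}.

If equality holds in \eqref{a}, then $x$ maximizes $u$. Lemma \ref{slope} with $p=0$ gives $B/(2\sqrt t)\le CK^2/\sqrt t$.

If equality holds in \eqref{b}, then $(x,y)$ maximizes $u(x)-u(y)-\sigma|x-y|^2$. Put $p=2\sigma(x-y)$. Varying $x$ shows that \eqref{touch} holds for $(e,x,p)$, and varying $y$ shows that it holds for $(-e,y,-p)$. The equality also gives $\sigma|x-y|^2\le2K$, so $|p|\,|x-y|\le4K$ and $|p|\le2K$. Adding the two instances of Lemma \ref{slope} and using \eqref{drift}, we get
\[
\frac B{2\sqrt t}\le\big(b(t,x)-b(t,y)\big)\cdot p+\frac{CK^2}{\sqrt t}\le\frac{CK^2}{\sqrt t}.
\]

The last two cases are impossible if $B$ is a large enough multiple of $K^2$. Thus every $t\in(0,T_0]$ with $t<T_\mu$ is admissible. By Lemma \ref{L2},
\begin{equation}\label{sup}
\|f(t)\|_{L^\infty}\lesssim\|f(t)\|_{L^2}+\|\nabla f(t)\|_{L^\infty}\le\|f(0)\|_{L^2}+K
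\end{equation}
at these times. If $T_\mu\le T_0$, then $\|f(t)\|_{W^{2,\infty}}$ would stay bounded as $t\to T_\mu$, contrary to Proposition \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Sobolev embedding, $\|\nabla^2f_{0,2}\|_{L^\infty}\le L:=C\|f_{0,2}\|_{H^{10d}}$. Put $\ell=\sigma/(1+L)$ and $g_0(x)=\ell^{-1}f_0(\ell x)$. By \eqref{data}, $g_0$ satisfies the bounds \eqref{init}. Let $\phi\ge0$ be smooth, supported in the unit ball and of integral $1$, and set $\phi_\varepsilon=\varepsilon^{-d}\phi(\cdot/\varepsilon)$. Then $\phi_\mu*g_0$ lies in $H^s$ and also satisfies \eqref{init}. Let $g^\mu$ be the solution of \eqref{visc} with this initial value. By Proposition \ref{boot} and Lemma \ref{L2}, it exists on $[0,T_0]$, satisfies \eqref{adm}, and has $\|g^\mu(t)\|_{L^2}\le\|g_0\|_{L^2}$.

We now let $\mu\to0$. In this paragraph, $C'$ may depend on $g_0$ and $c_0$ but not on $\mu$. By \eqref{omega} and \eqref{sup}, the integrands in \eqref{split} for $g^\mu(t)$ are bounded by
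\[
C't^{-1/2}\min\{|\alpha|^{1/2},|\alpha|^{-1}\},
\]
which is $\nu$-integrable. Hence $|N(g^\mu)|\le C't^{-1/2}$ and $|\partial_tg^\mu|\le C'/t$. Since $g_0$ is Lipschitz, Duhamel's formula also gives
\begin{equation}\label{trace}
\|g^\mu(t)-g_0\|_{L^\infty}\le C'(\sqrt t+\mu).
\end{equation}
By the Arzel\`a--Ascoli theorem, along a sequence $\mu\to0$ we have $g^\mu\to g$ locally uniformly on $(0,T_0]\times\R^d$. The Hessian bound implies that $\nabla g^\mu\to\nabla g$ locally uniformly as well, and that $\mu\Delta g^\mu\to0$. The limit inherits \eqref{adm} and the $L^2$ bound. By dominated convergence, $N(g^\mu)\to N(g)$ pointwise and $N(g)$ is continuous. Passing to the limit in the time integral of \eqref{visc}, we find that $g$ is $C^1$ and $\partial_tg=N(g)$ for $t>0$. By \eqref{trace}, $g(t)\to g_0$ uniformly as $t\to0$. So, by Lemma \ref{L2}, $g$ solves \eqref{muskat} with initial value $g_0$.

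Finally, set $T=\ell T_0$ and $f(t,x)=\ell g(t/\ell,x/\ell)$. Then $f$ solves \eqref{muskat} with $f(0)=f_0$, and
\[
\|f(t)\|_{L^2}\le\|f_0\|_{L^2},\qquad|\nabla f|\le K,\qquad t|\nabla^2f|\le1,\qquad|\delta_\alpha\nabla f|\le\sigma\big(4+|\alpha|^2/\ell^2\big).
\]
The $\dot C^{3/2}$ bound follows from $|\delta_\alpha\nabla f|\le\min\{2K,|\alpha|/t\}\le(2K|\alpha|/t)^{1/2}$. Define $F_2=\phi_\ell*f$ and $F_1=f-F_2$. The $L^2$ bound gives $F_2\in L^\infty([0,T];H^{10d})$, and
\[
|\nabla F_1|\le\int\phi_\ell(\alpha)\,|\delta_\alpha\nabla f|\,d\alpha\le5\sigma .\qedhere
\]
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{local}. We use Moser's inequalities \cite[Chapter 13, Section 3]{Tay}. They state that, for $v,w\in H^m\cap L^\infty$ and a smooth function $\Phi$ with $\Phi(0)=0$,
\begin{gather*}
\|vw\|_{H^m}\lesssim\|v\|_{L^\infty}\|w\|_{H^m}+\|v\|_{H^m}\|w\|_{L^\infty},\\
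\|\Phi(v)\|_{H^m}\le C_\Phi(\|v\|_{L^\infty})\|v\|_{H^m}.
\end{gather*}
Since $m>d/2$, they imply that $H^m$ is an algebra and that $v\mapsto\Phi(v)$ is Lipschitz on bounded subsets of $H^m$.

For both $(X,Y)=(H^m,H^s)$ and $(X,Y)=(L^\infty,W^{2,\infty})$, formula \eqref{E} and the definition of $\Delta_\alpha$ give
\[
\|E_\alpha g\|_X\lesssim\min\{|\alpha|^{1/2},1\}\|g\|_Y,\qquad\|\Delta_\alpha g\|_X\lesssim\min\{1,|\alpha|^{-1}\}\|g\|_Y .
\]
Take $\Phi=A-1$. Then each integrand in \eqref{split} is bounded in $H^m$ by
\[
C(\|g\|_{W^{2,\infty}})\min\{|\alpha|^{1/2},|\alpha|^{-1}\}\,\|g\|_{H^s}.
\]
For $g,h$ in a bounded subset of $H^s$, the differences of the integrands are likewise bounded by a constant times $\min\{|\alpha|^{1/2},|\alpha|^{-1}\}\|g-h\|_{H^s}$. So the integrals converge absolutely in $H^m$, the map $N:H^s\to H^m$ is Lipschitz on bounded sets, and
\begin{equation}\label{tame}
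\|N(g)\|_{H^m}\le C(\|g\|_{W^{2,\infty}})\|g\|_{H^s}.
\end{equation}

The norm of $e^{\mu t\Delta}:H^m\to H^s$ is at most $C(1+(\mu t)^{-3/4})$, which is integrable at $t=0$. The contraction principle therefore solves
\[
f(t)=e^{\mu t\Delta}f(0)+\int_0^te^{\mu(t-\tau)\Delta}N(f(\tau))\,d\tau
\]
in $C_tH^s$, for a time that depends only on $\mu$ and on a bound for $\|f(0)\|_{H^s}$. Let $[0,T_\mu)$ be the maximal interval of existence. The equation shows that $f\in C^1([0,T_\mu);H^{s-2})$.

Suppose that $T_\mu<\infty$ and that $\|f(t)\|_{W^{2,\infty}}$ is bounded. By \eqref{tame}, there is a constant $\Lambda$ such that
\[
\|f(t)\|_{H^s}\le\|f(0)\|_{H^s}+\Lambda\int_0^t(t-\tau)^{-3/4}\|f(\tau)\|_{H^s}\,d\tau\qquad(t<T_\mu).
\]
Choose $\gamma>0$ with $\Lambda\int_0^\infty\tau^{-3/4}e^{-\gamma\tau}d\tau\le\frac12$. Multiplying by $e^{-\gamma t}$ and taking suprema over compact subintervals, we get $\|f(t)\|_{H^s}\le2e^{\gamma t}\|f(0)\|_{H^s}$. The solution then extends beyond $T_\mu$, a contradiction. \qed

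\end{document}
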